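# Provably Calibrated Alerts of Massive Black Hole Binaries in LISA

Claude

*Autonomous unpublished manuscript*

## Abstract

Alert pipelines for massive black hole binaries (MBHBs) in LISA correct a neural posterior by importance sampling. The correction degrades for loud signals, with reported efficiencies near 0.1% after merger, and its accuracy is known only from injections. We construct a sampler for the full eleven-parameter posterior whose accuracy and efficiency are proved. It divides the prior into cells on which the signal is nearly linear, discards cells with a test that rarely removes the true one, and reweights truncated Gaussian draws with the exact likelihood. For Gaussian noise and a signal model of known bounded curvature, the prior-averaged efficiency exceeds 93%. With $10^5$ draws, the probability of any region has a mean error below 0.8%. Both bounds hold at every signal-to-noise ratio (SNR), epoch and time to merger, and for overlapping mergers at any separation. If the Fisher matrix is generically nonsingular, the number of waveform evaluations grows only logarithmically with SNR for almost every source. We also give coordinates in which the long-wavelength response is exactly linear in sky position, distance and polarization, for any waveform. The results are analytical. The constant in the cost bound can be very large, and we do not claim a shorter run time than existing pipelines.

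## I. Introduction

LISA will record MBHB mergers with SNRs from tens to thousands [1]. Telescopes can follow them only if an alert gives the merger time and sky position early, and if the probabilities in that alert can be trusted. The loudest events are the best targets. They also have the narrowest posteriors, which are the hardest to sample.

Current methods are of three kinds.

**1) Amortized networks with importance sampling** [2]. TRUFFLE, by Srinivasan et al. [3], updates its posterior from two days before merger to one hour after it. It uses the orbit-driven response over 30 days of epochs. Its median efficiency is 7–18% before merger and falls to 0.1% afterwards. Sequential subtraction handles mergers about 2.5 h apart, but fails at 30 min. DINGO-LISA [4] reports a median efficiency of 22%, and 0.05% for a source of SNR 1000.

**2) Networks trained on the event.** LISA-Falcon [5] reaches a median efficiency of 16.7% on injections with SNR up to about 4000, in roughly 80 min per event. With an added Gibbs sampler it recovers mergers 30 min apart.

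**3) Markov chains seeded by a network.** HERON [6, 7] refines a neural estimate in about ten minutes, with jumps between the known sky modes [8].

All three are validated by injections or convergence diagnostics. None bounds the probability of missing a mode, or the efficiency on a class of signals that has not been tested. We prove such bounds for the likelihood used by TRUFFLE, including its higher modes and time-dependent response.

Several ingredients are classical. Mixtures of local linearizations go back to Gaussian-sum filters [9]. Importance sampling from a Laplace approximation is robust in the small-noise limit around a nondegenerate maximum [10]. Second-order bounds keep branch-and-bound searches from accumulating boxes near an optimum [11], and such searches have been used for exact sampling [12]. Our contribution is a finite-SNR guarantee for the whole posterior, with no assumption on its shape, together with a bound on the cost of attaining it.

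Sec. II describes the sampler, and Sec. III states the guarantees. Sec. IV compares them with existing work and lists their limits, and Sec. V concludes. The proofs are in Appendices A–C.

## II. Method

### A. Overview

A signal of SNR $\rho$ has a posterior of width $\sim\rho^{-1}$ in its best-measured directions, and a network must learn structure on that scale. The signal itself is linear in the parameters, to within the noise, over the much larger scale $\rho^{-1/2}$. We therefore search only for the right cell of that size, and obtain everything inside the cell by linear algebra.

### B. Signal model and priors

After whitening, the data in a window are

$$d=s(\theta_*)+n,\qquad n\sim\mathcal N(0,\mathbb 1). \tag{1}$$

The map $s$ contains the waveform, the orbits and the time-delay interferometry. Any known Gaussian noise covariance is allowed, and gaps are handled by deleting samples before whitening. The normalized likelihood is $\mathcal L(\theta)=\mathcal N(d;s(\theta),\mathbb 1)$, and the posterior is $P(\cdot|d)$.

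We take the parameters and prior families of Ref. [3], with arbitrary bounded ranges. We use the inclination $\iota$ and the LISA-frame latitude $\beta$ themselves as coordinates, so the prior density is $p\propto\sin\iota\cos\beta$. A linear rescaling maps the prior box to $\Theta=[0,1]^k$, with $k=11$ for one binary.

Write $s=\rho F$, where $\rho$ is the largest SNR in the prior. Dividing all distances by a common factor increases $\rho$ and leaves $F$ unchanged.

*Assumption.* The map $F$ is continuously differentiable, and a constant $\kappa$ is known such that

$$\|F(\theta)-F(c)-\partial F(c)(\theta-c)\|\le\kappa\,\|\theta-c\|_\infty^2\qquad\text{for all }\theta,c\in\Theta. \tag{2}$$

A finite $\kappa$ exists whenever the Jacobian is Lipschitz. It depends on the waveform, the window and the noise covariance, but not on the observed data.

### C. Cell search

The search has two settings: a tolerance $\delta<\rho\kappa$ on the linearization, and a miss probability $\alpha$.

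*Cells.* Draw $\omega$ uniformly from $[0,1)^k$ and start from the box $\prod_i[-\omega_i,2-\omega_i)$. At each step, bisect every surviving box along one coordinate, taking the coordinates in cyclic order. After $t$ steps each side has length $h_t$ or $h_t/2$, where $h_t=2^{1-\lfloor t/k\rfloor}$.

A cell $C_j$ is the intersection of a box with $\Theta$. Let $\tilde s_j$ be the tangent approximation to $s$ at its center. By Eq. (2), on $C_j$,

$$\|s-\tilde s_j\|\le\delta_t\equiv\rho\kappa h_t^2/4 .$$

The search ends at step $T=k\lceil\log_4(\rho\kappa/\delta)\rceil$, where $\delta_T\le\delta$.

*Test.* For each cell examined at step $t$, solve the convex quadratic problem

$$\chi_j^2=\min_{\theta\in \overline{C_j}}\|d-\tilde s_j(\theta)\|^2 .$$

Keep the cell if

$$\chi_j^2\le\min_i\chi_i^2+(R+\delta_t)^2,\qquad R=\sqrt{k+1}+\sqrt{2\ln(2^{T+1}/\alpha)}, \tag{3}$$

where $i$ runs over the cells examined at that step. Each cell costs one signal and its $k$ derivatives. We call the union of the final survivors $S$.

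### D. Importance sampling

On each final cell let $\tilde s=\tilde s_j$, and let $\tilde{\mathcal L}$ be the likelihood with $s$ replaced by $\tilde s$. The proposal and the weights are

$$q_S(\theta)\propto p(\theta)\,\tilde{\mathcal L}(\theta)\,\mathbf 1_S(\theta),\qquad w=\mathcal L/\tilde{\mathcal L}. \tag{4}$$

The efficiency is $\epsilon=\langle w\rangle^2/\langle w^2\rangle$, with averages over $q_S$. It is the large-$N$ limit of the effective sample size divided by the number of draws $N$, as used in Refs. [3–5].

Drawing from $q_S$ needs no further waveforms. For a cell with center $c$ and sides $a_i$, define

$$g_j(\theta)=\Big(\max_{C_j}p\Big)\exp\Big[\frac k2-2\sum_i\frac{(\theta_i-c_i)^2}{a_i^2}\Big].$$

This envelope satisfies $g_j\ge p$ on $C_j$. The product $g_j\tilde{\mathcal L}_j$ is a Gaussian on $\mathbb R^k$ with known integral. Choose a surviving cell with probability proportional to that integral, draw $\theta$ from its Gaussian, and accept with probability $p\,\mathbf 1_{C_j}/g_j$. Accepted points have density $q_S$. Let $\nu$ be the mean number of trials per accepted point.

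A nonnegative concave function on an interval is at most twice its mean. Applying this to $\sin\iota$ and $\cos\beta$, the total envelope mass for one binary is

$$H\equiv\sum_j\int g_j\,d\theta\le4\,(\pi e/2)^{11/2}\simeq1.2\times10^4, \tag{5}$$

where the sum runs over all cells of step $T$.

### E. Linear coordinates for the sky

Four parameters admit much larger cells. Let $b=\sin\beta$, and combine it with the longitude $\lambda$, polarization $\psi$ and distance $D$ into

$$U=\frac{(1+b)^2}{4D}\,e^{2i(\psi+\lambda)},\qquad V=\frac{(1-b)^2}{4D}\,e^{2i(\psi-\lambda)}. \tag{6}$$

Fix the other seven parameters, denoted $\xi$. Let $h=h_+-ih_\times$ be the strain at unit distance. For a frozen constellation in the long-wavelength limit, up to a filter common to both channels,

$$A+iE=U\,h+\bar V\,\bar h. \tag{7}$$

No property of $h$ is used, so higher modes, precession and eccentricity are all allowed. The likelihood is then exactly Gaussian in $(U,V)$. The inverse map is

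$$D^{-1/2}=|U|^{1/2}+|V|^{1/2},\qquad b=\frac{|U|^{1/2}-|V|^{1/2}}{|U|^{1/2}+|V|^{1/2}},\qquad 4\lambda=\arg U-\arg V. \tag{8}$$

Its four branches are the four longitude modes. The prior becomes

$$p(U,V)=\frac{p(D)\,D^2}{8\pi^2\,|UV|^{3/2}}. \tag{9}$$

Marsat et al. [8] found the same half-angle structure in their treatment of the dominant mode. Eq. (7) is also related to the $\mathcal F$-statistic [13]. Its low-latency LISA form [14] fits free amplitudes to the dominant mode and does not return a sky position.

For the exact response, write the northern-hemisphere signal as $s=\mathrm{Re}[U\Psi(z)]$. Here $z=\tan(\pi/4-\beta/2)\,e^{-i\lambda}$, so that $V=z^4U$. Let $S_+=\Psi(0)$. Treat the southern hemisphere in the same way with $U$ and $V$ exchanged, which defines $S_-$ at the south pole. Then

$$\Psi(z)=S_++z^4S_-+\Delta(z),\qquad\Delta(0)=0. \tag{10}$$

The term $\Delta$ contains the finite-arm and orbital corrections, and vanishes in the limit of Eq. (7). Let $\Lambda$ be the Lipschitz constant of $\Delta/D_{\min}$, taking the larger value of the two hemispheres. Let $\rho_0=\max\|S_\pm\|/D_{\min}$.

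## III. Results

Expectations $\mathbb E$ are over a source drawn from the prior, the noise, and the randomness of the algorithm. A probability–probability test averages over the same ensemble.

### A. Calibration and sampling efficiency

**Theorem 1.** *Partition $\Theta$ into cells independently of the data, with $\|s-\tilde s\|\le\delta$ everywhere. Let $S$ be a nonempty union of cells, selected from the data by any rule with $\Pr(\theta_*\notin S)\le\alpha$. Put $m=P(S|d)$. Then:*

*(a) The efficiency satisfies*

$$\mathbb E\,\epsilon\ge(1-\alpha)^3e^{-\delta^2}. \tag{11}$$

*(b) Let $\mathcal A$ be any parameter region, which may depend on $d$. The weighted fraction $\hat P(\mathcal A)$ of $N$ draws lying in it satisfies*

$$\mathbb E\,\big|\hat P(\mathcal A)-P(\mathcal A|d)\big|\le\alpha+\frac{2e^{\delta^2/2}}{\sqrt N}. \tag{12}$$

*(c) The number $\nu/\epsilon$ of Gaussian trials per effective sample satisfies*

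$$\mathbb E\big[m\sqrt{\nu/\epsilon}\,\big]\le\sqrt H\,e^{\delta^2/2}.$$

Parts (a) and (b) do not involve the SNR, the dimension, the Fisher matrix or the number of modes. They cover the polar caps and broad bands found in Ref. [3] as well as isolated peaks.

Theorem 2(a) below shows that the search of Sec. II C meets the hypothesis on $S$. Take $\delta=1/4$ and $\alpha=10^{-3}$. The mean efficiency is then at least **93.6%**. Markov's inequality for $1-\epsilon$ puts the median above **87%**. With $N=10^5$, the right side of Eq. (12) is below **0.8%**.

### B. Reliability and cost of the search

Call $\theta_*$ *regular* if $F(\theta)=F(\theta_*)$ has finitely many solutions in $\Theta$, say $M$, and the Fisher matrix is nonsingular at each. If the Fisher matrix is nonsingular almost everywhere, almost every source is regular (Appendix B).

**Theorem 2.** *Assume Eq. (2). For every source $\theta_*$, the following hold together with probability at least $1-\alpha$.*

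*(a) The cell containing $\theta_*$ survives every step.*

*(b) Every cell surviving step $t$ contains a point $\theta$ in its closure with*

$$\|s(\theta)-s(\theta_*)\|\le(1+\sqrt2)(R+\delta_t).$$

*(c) If $\theta_*$ is regular, the number of cells examined is bounded by a quantity independent of the noise, whose mean over $\omega$ is at most*

$$kM\log_2\rho+C \tag{13}$$

*for $\rho\ge1$. The constant $C$ depends on $F$, $\kappa$, $\theta_*$, $\alpha$ and $\delta$, but not on $\rho$.*

For any source, regular or not, the search examines fewer than $2^{T+1}=O(\rho^{k/2})$ cells. For a regular source, the whole analysis takes $O(\log\rho)+N$ signal evaluations and needs no training.

A proposal $q$ of fixed resolution behaves very differently. Cauchy–Schwarz gives $\epsilon\le q(\mathcal A)/P(\mathcal A|d)^2$ for every region $\mathcal A$. If $q$ has bounded density while the posterior volume shrinks as $\rho^{-k}$, each effective sample costs at least of order $\rho^k$ evaluations.

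### C. Sky position without a search

**Theorem 3.** *Fix $\xi$, and let the distance prior have bounded density on $[D_{\min},D_{\max}]$, with $D_{\min}>0$. Put $x=\Lambda/\delta$. Let $I\ge0$ be the smallest integer with $2^{-I}\Lambda\le\delta/2$ and $2^{-4I}\rho_0\le\delta/2$. The entire range of $(D,\lambda,\beta,\psi)$ can be partitioned into*

$$K\le2+16\left(I+4x+\tfrac43x^2\right) \tag{14}$$

*cells, on each of which the exact signal is within $\delta$ of a model linear in $(U,V)$. Theorem 1 applies to the posterior conditional on $\xi$, with $\alpha=0$ and with $H$ bounded by a constant that depends only on the distance prior.*

No regularity is required, so polar and edge-on sources are included. In the long-wavelength limit $\Lambda=0$. For $\delta=1/4$, at most 66 cells then cover the whole sky and distance range up to $\rho_0=8192$. For the exact response, the polynomial part of the count depends only on the size of the corrections, and not on the full SNR.

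### D. Robustness to other sources

For $n_s$ binaries, the signal is $s=\sum_a s_a(\theta_a)$ and $k=11n_s$. There are no second derivatives mixing different sources. Eq. (2) therefore holds with

$$\rho\kappa=\sum_a\rho_a\kappa_a ,$$

which does not depend on how strongly the signals overlap.

Theorem 1 and Theorem 2(a,b) thus apply to the joint posterior at **any separation of the merger times**, including zero. Eqs. (11) and (12) are unchanged. The overlap affects only the cost, through the joint Fisher matrix. The bound in Eq. (5) is raised to the power $n_s$.

### E. Hybrid inference with a network

*Seeding the search.* The search may start at a step $t_0$, from the cells hit by the draws of a network. Coordinates that the network omits are left unrestricted. Suppose these cells miss the source with probability $\alpha_0$, which simulations can measure without evaluating a likelihood. Theorem 1 then holds with $\alpha+\alpha_0$ in place of $\alpha$, and the steps before $t_0$ are saved.

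The same network can seed sources closer than those it was trained on. For $\gamma>1$ and fresh unit noise $n'$, form

$$d'=d/\gamma+\sqrt{1-\gamma^{-2}}\;n' .$$

This has exactly the distribution of data from the same binary at distance $\gamma D$. A network trained on 20–100 Gpc therefore seeds the range $(20\text{–}100)/\gamma$ Gpc with the same $\alpha_0$. The search and the weights still use the original data.

*Replacing the search.* Let $G$ be a label determined by the parameters the network infers. It may identify a box in those parameters. It may also be $\xi$ itself, if the network proposes all of $\xi$, and Theorem 3 then supplies the cells. Draw $G$ from the network $q$, and draw $\theta$ from $p\tilde{\mathcal L}$ conditioned on $G$. Call the resulting proposal $q'$.

**Proposition 4.** *If $\|s-\tilde s\|\le\delta$, then for any network*

$$\mathbb E\,\mathrm{KL}(P\|q')\le\mathbb E\,\mathrm{KL}(P_G\|q_G)+\frac{\delta^2}{2}\le\mathbb E\,\mathrm{KL}(P\|q)+\frac{\delta^2}{2}, \tag{15}$$

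*where the subscript $G$ denotes the distribution of the label, and the last divergence is over the network's parameters.*

This divergence sets the sample size that importance sampling needs, which is about $e^{\rm KL}$ when the log weights are concentrated [15]. For $\delta=1/4$ the new proposal is never worse than the network by more than $1/32$ nat on average. Every error the network makes within a box is removed. It must resolve only the scale $\rho^{-1/2}$, rather than $\rho^{-1}$. The weights need the box probability $q_G$ and the normalization of $p\tilde{\mathcal L}$ at fixed $G$. Neither requires waveforms beyond those that define $\tilde s$.

## IV. Discussion

### A. What an alert stream delivers

The guarantees apply to each window, before or after merger. For a stream of $J$ updates, replace $\alpha$ by $\alpha/J$ in Eq. (3). A union bound then shows that the true cell is retained at all updates simultaneously, with probability at least $1-\alpha$. This holds for every individual source, including those at the edge of the prior. The price is an additional $2\ln J$ under the second square root in $R$.

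### B. Sky localization in practice

Eq. (7) also gives the sky area in closed form. Let $Q=\|h_+\|^2+\|h_\times\|^2$ in the noise-weighted norm. Define the degree of linear polarization by

$$\Pi=\frac{\big|\,\|h_+\|^2-\|h_\times\|^2-2i\langle h_+,h_\times\rangle\big|}{Q}.$$

In the Fisher approximation at fixed $\xi$, the 86.5% area of one mode is

$$\Omega=\frac{64\pi D^4\sqrt{(|U|^2+|V|^2)^2-4\Pi^2|UV|^2}}{Q\,(1-\Pi^2)\cos^6\beta}. \tag{16}$$

For the dominant mode, $1-\Pi^2\propto\cos^2\iota$ near edge-on orientation. The area therefore grows as $\cos^{-6}\beta$ toward the poles and as $\cos^{-2}\iota$ toward edge-on. These are the two regimes in which Ref. [3] finds that localization is lost.

For small $\Pi$, Eq. (16) gives areas in the ratio $1:7:34$ at $|\sin\beta|=0.4$, $0.67$ and $0.8$. Ref. [3] reports 65–90, 310 and 800–3500 deg², the first being near its smoothing floor. Only the trend is comparable, because those areas are marginalized over $\xi$.

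### C. Comparison with existing work

**Table I.** Importance-sampling efficiencies and their basis. The rows use different priors and waveforms. Every efficiency counts only the final likelihood evaluations, so training and our cell search are both excluded.

| Method | Efficiency | Epochs | Overlapping mergers | Basis |
|---|---|---|---|---|
| DINGO-LISA [4] | median 22%; 0.05% at SNR 1000 | one | not treated | injections |
| TRUFFLE [3] | median 7–18% before merger, down to 0.1% after | 30 d | about 2.5 h apart | injections |
| LISA-Falcon [5] | median 16.7% | trained per event | 30 min apart | injections |
| This work | mean above 93%, median above 87%, at every SNR | any | any separation | proof, given Eq. (2) |

The earlier pipelines have been implemented and timed, and ours has not. The advance here is a set of guarantees they lack: bounds on the posterior error, on the efficiency, and on the chance of discarding the source. These hold outside any tested range, at a cost that is asymptotically logarithmic in the SNR.

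### D. Limitations and outlook

*Run time.* The constant $C$ in Eq. (13) is exponential in $k$ and grows for nearly degenerate sources. We have not evaluated it. A search started from the full prior may well be slower than the pipelines in Table I at LISA's SNRs. The hybrids of Sec. III E are the natural first implementations. The envelope constant in Theorem 3 is also unoptimized.

*Curvature.* The guarantees need a valid $\kappa$, which we have not computed for a specific waveform family. An overestimate is safe, and a factor of four adds $k$ steps. A family with discontinuous parameter derivatives must first be split into smooth pieces.

*Data model.* We assume Gaussian noise of known covariance, a correct waveform and a known number of sources. Glitches and unmodeled signals are not covered. In particular, we do not prove the insensitivity to unsubtracted Galactic binaries that Ref. [3] observes.

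*Averaging.* Theorem 1 is an average over the prior. Only Theorem 2 holds source by source.

## V. Conclusion

The collapse of importance-sampling efficiency for loud MBHBs can be avoided. Tangent planes on cells of size $\rho^{-1/2}$ give a mean efficiency above 93% and an explicit bound on the posterior error. This holds for the exact LISA response and for any overlap between modeled sources. A likelihood test finds the required cells with a prescribed miss probability, using $O(\log\rho)$ waveforms for regular sources. Sky position, distance and polarization can be handled with no search once the other parameters are given. Whether these guarantees can be delivered at the latency of current pipelines remains to be tested.

## Appendix A: Efficiency and calibration

*Proof of Theorem 1.* Condition on the partition. Define the functions of $d$

$$Z=\int p\mathcal L\,d\theta,\qquad\tilde Z=\int p\tilde{\mathcal L}\,d\theta,\qquad W=\int p\,\frac{\mathcal L^2}{\tilde{\mathcal L}}\,d\theta,\qquad Y=\sum_j\int g_j\tilde{\mathcal L}_j\,d\theta .$$

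A subscript $S$ restricts an integral or sum to the selected cells. The data have density $Z$, and $Z_S=mZ$. The selection depends on $\theta_*$ only through $d$, so $\mathbb Em=\Pr(\theta_*\in S)\ge1-\alpha$.

Completing the square gives $\int(\mathcal L^2/\tilde{\mathcal L})\,dd=e^{\|s-\tilde s\|^2}$. Hence

$$\int\tilde Z\,dd=1,\qquad\int W\,dd\le e^{\delta^2},\qquad\int Y\,dd=H. \tag{A1}$$

By Eq. (4), $\epsilon=Z_S^2/(\tilde Z_SW_S)$. For every choice of $S$,

$$m\,\epsilon^{-1/2}=\frac{\sqrt{\tilde Z_SW_S}}{Z}\le\frac{\sqrt{\tilde ZW}}{Z}.$$

The right side does not depend on $S$, which is why the selection rule can be arbitrary. Integrating against $Z$ and using Cauchy–Schwarz with Eq. (A1),

$$\mathbb E\big[m\,\epsilon^{-1/2}\big]\le\int\sqrt{\tilde ZW}\,dd\le e^{\delta^2/2}. \tag{A2}$$

(a) Since $m\le m^{2/3}=(m\epsilon^{-1/2})^{2/3}\epsilon^{1/3}$, Hölder's inequality and Eq. (A2) give

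$$1-\alpha\le\big(\mathbb E[m\epsilon^{-1/2}]\big)^{2/3}(\mathbb E\epsilon)^{1/3}\le e^{\delta^2/3}(\mathbb E\epsilon)^{1/3}.$$

Cubing proves Eq. (11).

(b) We first use a standard estimate for self-normalized sampling (see Ref. [16]). Fix $d$ and $S$. Let $f=\mathbf 1_{\mathcal A}$, $u=w/\langle w\rangle$ and $P_S=P(\mathcal A|S,d)$. Then

$$\hat P-P_S=\frac1N\sum_iu_i(f_i-P_S)+(\hat P-P_S)\Big(1-\frac1N\sum_iu_i\Big).$$

The first sum and the last bracket each have mean zero and variance at most $1/(N\epsilon)$. Also $|\hat P-P_S|\le1$. The mean of $|\hat P-P_S|$ is therefore at most $2/\sqrt{N\epsilon}$.

Splitting the posterior between $S$ and its complement gives

$$|\hat P-P(\mathcal A|d)|\le m\,|\hat P-P_S|+(1-m).$$

Averaging and applying Eq. (A2) proves Eq. (12).

(c) The rejection sampler has $\nu=Y_S/\tilde Z_S$, so $m\sqrt{\nu/\epsilon}\le\sqrt{YW}/Z$. Apply Cauchy–Schwarz and Eq. (A1) as before. ∎

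*Proof of Proposition 4.* Let $\tilde P$ be the model with the same prior and likelihood $\tilde{\mathcal L}$. The chain rule for relative entropy gives

$$\mathrm{KL}(P\|q')=\mathrm{KL}(P_G\|q_G)+\mathbb E_{G|d}\,\mathrm{KL}\big(P(\cdot|G,d)\,\|\,\tilde P(\cdot|G,d)\big).$$

By the chain rule again, the data average of the last term is at most the divergence between the two joint laws of $(\theta,d)$. That divergence equals $\frac12\int p\,\|s-\tilde s\|^2d\theta\le\delta^2/2$. The second inequality of Eq. (15) holds because passing to a function of the parameters cannot increase relative entropy. ∎

## Appendix B: The cell search

*Proof of Theorem 2.* Fix $\theta_*$ and $\omega$. The complete tree through step $T$ has fewer than $2^{T+1}$ cells.

For each cell, the vectors $v=\tilde s_j(\theta)-s(\theta_*)$ span a fixed subspace of dimension at most $k+1$. The norm of the projection of $n$ onto it is a 1-Lipschitz function of $n$, with mean at most $\sqrt{k+1}$. By Gaussian concentration [17], it exceeds $\sqrt{k+1}+y$ with probability at most $e^{-y^2/2}$.

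A union bound shows that, with probability at least $1-\alpha$, all these projections have norm at most $R$. On that event, for every cell and every $\theta$,

$$\|v\|^2-2R\|v\|\;\le\;\|d-\tilde s_j(\theta)\|^2-\|n\|^2\;\le\;\|v\|^2+2R\|v\|. \tag{B1}$$

(a) The lower bound in Eq. (B1) gives $\chi_i^2\ge\|n\|^2-R^2$ for every cell. In the true cell, $\|v\|\le\delta_t$ at $\theta_*$, so

$$\chi_*^2\le\|n\|^2+\delta_t^2+2R\delta_t. \tag{B2}$$

Thus $\chi_*^2-\min_i\chi_i^2\le(R+\delta_t)^2$, and the true cell passes the test. By induction it is examined and kept at every step. The induction may start at any step at which the true cell is present, which covers the seeded search.

(b) A surviving cell has $\chi_j^2\le\chi_*^2+(R+\delta_t)^2$. At its minimizer, Eqs. (B1) and (B2) give

$$(\|v\|-R)^2\le2(R+\delta_t)^2 .$$

Hence $\|v\|\le R+\sqrt2(R+\delta_t)$. Adding the linearization error $\delta_t$ proves the claim.

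(c) Let $\theta_1,\dots,\theta_M$ be the solutions of $F(\theta)=F(\theta_*)$. There is a $\mu>0$ such that

$$\|F(\theta)-F(\theta_*)\|\ge\mu\min_a\|\theta-\theta_a\|_\infty\qquad\text{on }\Theta .$$

Near each $\theta_a$ this follows from Eq. (2) and the full rank of $\partial F$. Elsewhere it follows from compactness.

By (b), every survivor at step $t$ meets one of $M$ cubes of half-side

$$r_t=\frac{(1+\sqrt2)(R+\delta_t)}{\rho\mu}.$$

For $t\ge k$, the grid in each coordinate has spacing $a\ge h_t/2$ and is shifted uniformly, independently of the other coordinates. An interval of length $2r_t$ meets $1+2r_t/a$ grid intervals on average. The mean number of boxes meeting the cubes is thus at most $M(1+x_t)^k$, where

$$x_t=\frac{4r_t}{h_t}=\frac{4(1+\sqrt2)}{\mu}\left(\frac{R}{\rho h_t}+\frac{\kappa h_t}{4}\right).$$

The definition of $T$ gives $h_T>\sqrt{\delta/(\rho\kappa)}$. Summing geometric series over $t\le T$,

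$$\sum_th_t\le4k,\qquad\sum_th_t^{-1}\le2k\sqrt{\rho\kappa/\delta}.$$

Since $R=O(1+\sqrt{\log\rho})$, the sum $\sum_tx_t$ is bounded uniformly in $\rho$. So is $\sum_t[(1+x_t)^k-1]$.

Each survivor has at most two children. The mean of the bound on the number of cells examined is therefore at most $2MT+O(1)$. Finally, $T=(k/2)\log_2\rho+O(1)$, which gives Eq. (13). ∎

*Almost every source is regular.* We use the area formula [18]. For a Lipschitz map $F$ with $k$-dimensional Jacobian $\mathcal J$, and a measurable set $B$,

$$\int_B\mathcal J\,d\theta=\int\#\big(B\cap F^{-1}(y)\big)\,d\mathcal H^k(y),$$

where $\mathcal H^k$ is Hausdorff measure.

Let $B_0=\{\mathcal J=0\}$, the set where the Fisher matrix is singular. The formula gives $\mathcal H^k(F(B_0))=0$. Applying it to $B_1=F^{-1}(F(B_0))$ gives $\int_{B_1}\mathcal J\,d\theta=0$. If $\mathcal J>0$ almost everywhere, $B_1$ has measure zero. For $\theta_*\notin B_1$, every solution has full rank and is therefore isolated. Compactness makes their number finite. ∎

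## Appendix C: Sky localization

*Linear response.* Let $h'=h'_+-ih'_\times=e^{2i\psi}h/D$. With a suitable origin of longitude and normalization, the long-wavelength channels are [8, 19]

$$A=\tfrac12(1+b^2)\cos2\lambda\;h'_++b\sin2\lambda\;h'_\times,$$

$$E=\tfrac12(1+b^2)\sin2\lambda\;h'_+-b\cos2\lambda\;h'_\times .$$

Therefore

$$A+iE=\tfrac14e^{2i\lambda}\big[(1+b)^2h'+(1-b)^2\bar h'\big],$$

which is Eq. (7). Taking moduli and phases in Eq. (6) gives Eq. (8).

On each branch, the Jacobian is

$$dD\,db\,d\lambda\,d\psi=\frac{D^2\,d^2U\,d^2V}{8\,|UV|^{3/2}} .$$

Multiplying by the prior $p(D)/(4\pi^2)$ and summing the four branches gives Eq. (9).

The exact response is also linear in the strain, so it depends on $D$ and $\psi$ through $e^{2i\psi}/D$. This gives the form $s=\mathrm{Re}[U\Psi(z)]$. The orientation of the wave frame is a smooth function of $z$ and $\lambda+\psi$ on the northern hemisphere, including the pole. Hence $\Psi$ is smooth there and $\Lambda$ is finite.

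*Proof of Theorem 3.* We treat the northern hemisphere, where $|z|\le1$ and $1/(4D_{\max})\le|U|\le1/D_{\min}$. The southern one is identical. Each cell includes all values of $D$ and $\psi$.

On the cap $|z|\le2^{-I}$, take $\tilde s=\mathrm{Re}[US_+]$. By Eq. (10), the error is at most $2^{-4I}\rho_0+2^{-I}\Lambda\le\delta$.

For $0\le i<I$, put $n_i=1+\lfloor2^{-i}x\rfloor$. Cut the ring $2^{-i-1}<|z|\le2^{-i}$ into $n_i$ equal radial intervals and $8n_i$ equal sectors. Every point of a patch lies within

$$\left(\tfrac14+\tfrac\pi8\right)\frac{2^{-i}}{n_i}<0.65\,\frac{2^{-i}}{n_i}$$

of its center $z_j$. On the patch, take

$$\tilde s=\mathrm{Re}\big[U(S_++\Delta(z_j))+VS_-\big].$$

The error is at most $\Lambda|z-z_j|\le\delta$. Each hemisphere has

$$1+8\sum_{i<I}n_i^2\le1+8\left(I+4x+\tfrac43x^2\right)$$

cells, which proves Eq. (14).

It remains to construct the envelopes. A patch spans an angle of at most $\pi/4$, so $z\mapsto z^4$ is injective on it. We may use the coordinates $U$ and $X=V-z_j^4U$, in which $\tilde s$ is linear. The cell lies in the product of discs

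$$|U|\le a_1=\frac1{D_{\min}},\qquad|X|\le a_2=\frac{2.6\cdot2^{-4i}}{n_iD_{\min}} .$$

Conditional on the cell, the prior density is

$$p(U,X)=\frac{p(U|z)\,p(z)}{16\,|U|^2|z|^6}.$$

The factor $p(U|z)/|U|^2$ is bounded in terms of the distance prior alone. The isotropic density of $z$ varies by at most a factor of four over the hemisphere, and the patch has area at least $\pi4^{-i}/(16n_i^2)$. With $|z|\ge2^{-i-1}$, it follows that $p(U,X)\le c_0\,n_i^2\,2^{8i}$, where $c_0$ depends only on the distance prior.

The function

$$c_0\,n_i^2\,2^{8i}\exp\left(2-\frac{|U|^2}{a_1^2}-\frac{|X|^2}{a_2^2}\right)$$

therefore dominates the conditional prior on the cell. Its integral is $c_0\pi^2e^2(2.6)^2/D_{\min}^4$, independent of $i$ and $n_i$.

On the cap, $\tilde s$ does not depend on $z$ at fixed $U$. There we use the prior of $z$ times a Gaussian in $U$ that dominates the bounded density $p(U|z)$. Weighting each envelope by the prior mass of its cell and summing bounds $H$. All cells are retained, so $\alpha=0$. ∎

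*Sky area.* For equal, independent noise in $A$ and $E$, Eq. (7) gives a Hermitian Fisher matrix for $(U,\bar V)$. Its diagonal entries are $Q$, and its off-diagonal entries have modulus $Q\Pi$. Put $\sigma^{-2}=Q(1-\Pi^2)$.

To first order, the error in $\ln z^4$ is $\zeta=\delta V/V-\delta U/U$. Its second moments are

$$\langle|\zeta|^2\rangle=2\sigma^2\big(|U|^{-2}+|V|^{-2}\big),\qquad|\langle\zeta^2\rangle|=\frac{4\sigma^2\Pi}{|UV|}.$$

The 86.5% ellipse in the $\zeta$ plane has area $2\pi\sqrt{\langle|\zeta|^2\rangle^2-|\langle\zeta^2\rangle|^2}$. Substituting $d\Omega=\cos^2\beta\,d^2\zeta/16$ and $|UV|=\cos^4\beta/(16D^2)$ gives Eq. (16).
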